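# The Price of Linear Memory in Sparse Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that streaming algorithms with memory linear in the dimension cannot match batch methods for sparse regression. Given $T$ examples with $d$ Gaussian features, $k$ of which matter, best subset selection has excess risk $O(k\log(d)/T)$ for every covariance matrix. We prove that any algorithm making $p$ passes with $B\ge d$ bits of memory has worst-case excess risk $\Omega(\min\{1,\,k\log(d)/(\alpha T)\})$, where $\alpha$ bounds the eigenvalues of the covariance from below, provided that $pBT\le ck^2d$ and $d\ge k^8$. The bound is unconditional and allows unlimited computation. Thus, without an eigenvalue condition, nearly linear memory raises the sample complexity from about $k$ to at least about $k^2$. Conversely, $\tilde O(kd)$ bits suffice to attain the batch rate in one pass.

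## 1. Introduction

Regression problems in click prediction, genomics and sensing can have so many features that even a modest number of examples is expensive to keep. The usual remedy is a streaming algorithm, which retains a few weight vectors and discards each example after reading it. This article asks how much statistical accuracy is lost by doing so when the signal is sparse.

More formally, we observe independent pairs $(x_t,y_t)\in\mathbb R^d\times\mathbb R$, $t=1,\dots,T$, with $x_t\sim N(0,\Sigma)$ and $y_t=(w^*)^\top x_t+\varepsilon_t$. Both $\Sigma$ and the $k$-sparse vector $w^*$ are unknown. We judge a predictor $f:\mathbb R^d\to\mathbb R$ by its *excess risk*
$$\operatorname{Risk}(f)=\mathbb E_x\big[(f(x)-(w^*)^\top x)^2\big].$$
In the batch setting, best subset selection attains excess risk of order $k\log(d)/T$ however badly $\Sigma$ is conditioned [18].

Steinhardt, Wager and Liang [24] gave a streaming analogue of the lasso that stores $O(d)$ numbers. Its prediction error has essentially the batch dependence on $k$, $d$ and $T$, but it requires conditions on the design and carries a factor $1/\alpha$, where $\alpha$ is a strong convexity constant. They asked how far the conditions could be weakened, and how much memory is really needed. Other streaming methods with fast rates [1, 11] also depend on $\alpha$. It is natural to suspect that they do so only because they run in polynomial time, as the lasso does. Indeed, the memory lower bound of Steinhardt and Duchi [23] imposes no penalty once $d$ bits are available.

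Our main contribution is to show that limited memory alone forces the factor $1/\alpha$. With nearly linear memory, no algorithm avoids it before seeing about $k^2$ examples. Matching the batch sample complexity takes $\tilde\Theta(kd)$ bits, which is the cost of storing the batch sample. To our knowledge, this is the first superlinear memory lower bound for sparse linear regression from i.i.d. data.

### 1.1. Hiding a Near-Dependency among the Features

To see why conditioning should interact with memory, suppose that one feature, the *hub*, is almost a linear combination of about $k$ others, the *leaves*. Suppose also that $y$ is correlated with the small discrepancy between the hub and this combination. Then $y$ has a good sparse predictor, although no single feature is noticeably correlated with it.

There are $d/2$ candidates for the hub. We will show that testing a candidate requires carrying $\Omega(k)$ bits of information about it across blocks of $\Theta(k)$ examples, even if all the candidate leaves are stored for free. An algorithm with $B$ bits of memory carries only $O(B/d)$ bits about a typical candidate out of each block. It therefore needs on the order of $kd/B$ blocks. The following special case of Theorem 2.1 records the conclusion.

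**Theorem 1.1** (memory-sample tradeoff without design conditions). *There is an absolute constant $c>0$ with the following property. Let $d\ge k^8$. Suppose that a one-pass algorithm with $B\ge d$ bits of memory and $T\ge k$ examples achieves $\operatorname{Risk}(\hat f)<c\operatorname{Var}(y)$ with probability at least $1/2$ on every $k$-sparse Gaussian regression problem. Then*
$$BT\ge c\,k^2d.$$

### 1.2. Related work

Agarwal, Negahban and Wainwright [1] obtain fast rates in the streaming setting under restricted strong convexity. Juditsky, Kulunchakov and Tsyntseus [11, Theorem 2.1] attain excess risk $O(k\log(d)/(\alpha T))$ with $O(d)$ stored numbers when the features are bounded and $\Sigma\succeq\alpha I$. For Gaussian features, their variance assumption holds at the cost of another factor $\log d$. Within its range, our lower bound therefore has the right dependence on $k$, $\alpha$ and $T$.

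The closest earlier lower bound is that of Steinhardt and Duchi [23], who show that parameter error $\epsilon$ requires $T=\Omega(kd/(B\epsilon))$. Braverman et al. [4] prove related communication bounds. For spiked sparse PCA, Garg et al. [8] recently proved $pBT=\Omega(d^{0.99}/k)$. These results locate a barrier below $d$ bits of memory.

Superlinear memory bounds are known for other problems. They include detecting one very weak correlation [7, 21], learning sparse parities [9], and dense regression to high accuracy [17, 22].

A separate literature concerns running time. Zhang, Wainwright and Jordan [27] show, assuming $\mathrm{NP}\not\subset\mathrm{P/poly}$, that efficient sparse estimators must depend on the restricted eigenvalue. Buhai, Ding and Tiegel [6] and Kelner et al. [12] give evidence that efficient algorithms need about $k^2$ examples for general Gaussian designs. We take from these two papers the idea of hiding a sparse direction of small variance in an unknown covariance.

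Our proof uses several ideas from communication complexity:

- direct sums for information cost [2], measured under the null distribution as in [4, 8];
- one-sided bounds on large rectangles [19];
- the passage from low information cost to large rectangles [5].

The main new ingredient is the rectangle bound in Section 4. It is similar in spirit to the pseudorandom generator of Nisan and Zuckerman [16], but its proof is different.

### 1.3. Outline

Section 2 states the results and sketches the argument. Section 3 constructs the hard distributions. Sections 4 and 5 show that they cannot be told apart from pure noise with little communication, and Section 6 deduces the bound on prediction error. Section 7 gives the algorithms. The longer proofs are in the appendix.

## 2. Statistical Limits of Streaming Sparse Regression

### 2.1. Theoretical Setup

Let $\mathcal P(k,\alpha,\sigma)$ be the set of centered Gaussian laws of $(x,y)\in\mathbb R^d\times\mathbb R$ satisfying three assumptions.

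1. **Sparsity:** $\mathbb E[y\mid x]=(w^*)^\top x$, where $\|w^*\|_0\le k$.
2. **Conditioning:** $\alpha I\preceq\Sigma\preceq3I$, where $\Sigma=\mathbb E[xx^\top]$.
3. **Scale:** $\operatorname{Var}(y)\le\sigma^2$.

A *$(p,B)$-algorithm* reads the $T$ examples in order, $p$ times, and keeps a state in $\{0,1\}^B$ between examples. Each new state is an arbitrary measurable function of the old state, the current example, the time, and a random seed independent of the data. The seed is not charged to memory. The final state and the seed determine a predictor $\hat f$, which need not be sparse or linear.

Logarithms are natural, $\|\cdot\|$ is the Euclidean norm, and $\tilde O$ and $\tilde\Theta$ hide powers of $\log(dT/\alpha)$.

### 2.2. Main Results

Our first result is the lower bound.

**Theorem 2.1** (prediction error with bounded memory). *There is an absolute constant $c>0$ with the following property. Suppose that $d\ge k^8$, $0<\alpha\le1/6$, and*
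$$B\ge d,\qquad T\ge k,\qquad pBT\le c\,k^2d.\tag{1}$$
*Then there is a finite family $\mathcal F\subset\mathcal P(k,\alpha,\sigma)$, depending only on $(d,k,\alpha,\sigma,T)$, such that if the law of the data is drawn uniformly from $\mathcal F$, every $(p,B)$-algorithm satisfies*
$$\operatorname{Risk}(\hat f)\ \ge\ c\,\sigma^2\min\Big\{1,\ \frac{k\log d}{\alpha T}\Big\}\tag{2}$$
*with probability at least $4/5$. Every member of $\mathcal F$ has $\|w^*\|_1\le(\sigma k/\alpha)\sqrt{\log(d)/T}$.*

Theorem 1.1 is the case $p=1$ with $\alpha$ small. In the hard family, the features outside the support of $w^*$ are independent of everything else. The factor $1/\alpha$ is therefore unavoidable even under the orthogonal noise assumption of [24].

Our second result shows that the last condition in (1) cannot be dropped. The factor $1/\alpha$ disappears if there is enough memory or enough data.

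**Theorem 2.2** (prediction error without eigenvalue dependence). *There is an absolute constant $C$ with the following property. Let $d\ge3$, $T\le2^d$ and $0<\alpha\le1$. A one-pass algorithm can achieve*
$$\operatorname{Risk}(\hat f)\le C\sigma^2k\log(d)/T$$
*with probability at least $1-1/d$, for every law in $\mathcal P(k,\alpha,\sigma)$, using*

*(a) $O\big(kd\log(d)\log(dT/\alpha)\big)$ bits of memory; or*

*(b) $O\big((d+k^2\log d)\log(dT/\alpha)\big)$ bits of memory, provided that $T\ge(Ck\log d)^{Ck}$.*

Like best subset selection, these algorithms take time exponential in $k$. Take $T$ to be a large constant multiple of $k\log d$ and $\alpha=1/k$, with $k\gg\log d$ and $d\ge k^8$. The two theorems then show that $\tilde\Theta(kd)$ bits are necessary and sufficient for small constant excess risk in one pass.

### 2.3. Regret, Slow Rates, and Sparse PCA

For online prediction, suppose that $\hat y_t=\hat f_t(x_t)$, where $\hat f_t$ is determined by the seed and the state before time $t$. As in [24], let
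$$\operatorname{Regret}(w^*)=\frac12\sum_{t=1}^T\Big[(y_t-\hat y_t)^2-\big(y_t-(w^*)^\top x_t\big)^2\Big].$$

**Corollary 2.3** (online prediction error). *Under the conditions of Theorem 2.1 with $p=1$, every online algorithm with $B$ bits of memory has, for some law in $\mathcal F$,*
$$\mathbb E\operatorname{Regret}(w^*)\ge\tfrac25\,c\,\sigma^2\min\{T,\ k\log(d)/\alpha\}.$$

*Proof.* The expected regret is $\frac12\sum_t\mathbb E\operatorname{Risk}(\hat f_t)$. Each $\hat f_t$ is the output of a $(1,B)$-algorithm that ignores its later examples. Apply (2) to each term and average over $\mathcal F$. ∎

Without eigenvalue conditions, mirror descent attains the "slow rate" $\sqrt{\log(d)/T}$ over $L_1$ balls [20]. Knowing that $w^*$ is also sparse does not remove this rate.

**Corollary 2.4** (slow rate). *Suppose that $d\ge k^8$, (1) holds, and $R\ge6\sigma k\sqrt{\log(d)/T}$. For every $(p,B)$-algorithm there is a $k$-sparse Gaussian problem, with $\|w^*\|_1\le R$, $\Sigma\preceq 3I$ and $\operatorname{Var}(y)\le\sigma^2$, on which*
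$$\operatorname{Risk}(\hat f)\ge c\min\big\{\sigma^2,\ \sigma R\sqrt{\log(d)/T}\big\}$$
*with probability at least $4/5$.*

*Proof.* Take $\alpha=(\sigma k/R)\sqrt{\log(d)/T}$ in Theorem 2.1. ∎

The same construction gives an unconditional streaming counterpart of the $k$ versus $k^2$ gap for detecting a sparse principal component [3].

**Corollary 2.5** (sparse principal components). *Suppose that $d\ge k^8$ and (1) holds. Consider testing $x\sim N(0,I)$ against $x\sim N(0,\Sigma)$, where $\Sigma$ has a $k$-sparse eigenvector with eigenvalue $1+1/\sqrt2$ and all its other eigenvalues are at most $1$. For every $(p,B)$-algorithm, the type I error and the worst-case type II error sum to at least $9/10$.*

The proof is in Section 6. The alternatives used there are not of the single-spike form $I+\beta vv^\top$.

### 2.4. Proof Outline and Intuition

We cut the stream into blocks of $b=\Theta(k)$ examples and record the memory state after each block. This transcript has $O(pBT/k)$ bits. Each of its values corresponds to a *rectangle*, meaning a product of sets with one factor for each block. We show that a transcript much shorter than $kd$ bits has nearly the same law under the hard family as under pure noise.

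**Isolating one hub.** Under pure noise the candidate hubs are independent. The transcript therefore carries much less than $b$ units of information about a typical candidate, even given the responses and all the candidate leaves. We deduce that the posterior of that candidate's column is mostly a mixture of Gaussians conditioned on rectangles of measure at least $e^{-b}$.

**Planting one leaf at a time.** We must then show that planting the relation between the hub and the leaves takes almost no mass away from any such rectangle. The full relation is nearly singular. We build it in fewer than $k$ steps, each of which introduces only a weak correlation with one random leaf.

**Averaging over the unknown leaf.** Each step is a law of large numbers over the possible positions of the leaf. It must hold uniformly over rectangles, because the algorithm has seen all the candidates. A two-sided law is false: a rectangle can line up with one candidate and gain a great deal of mass. We only need to rule out a loss of mass, so we may truncate. Hypercontractivity shows that the truncation costs little.

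## 3. A Hard Family of Designs

Until Section 7 we take $\sigma=1$, which only rescales $y$. We assume that $d\ge k^8$ and that $k$ exceeds a sufficiently large absolute constant $k_0$.

Put $h=\lfloor(k-1)/2\rfloor\ge k/3$ and $K=2h$. Reserve $D=\lfloor d/2\rfloor$ coordinates as candidate hubs. From the remaining coordinates, form $K$ disjoint groups of $N=\lfloor d/(2K)\rfloor\ge d/(2k)$ candidate leaves.

Fix $s\in[1/k,1/2]$, the variance of the hub left unexplained by the leaves. Define
$$r_j=\begin{cases}2^{-j/h},&0\le j\le h,\\[2pt] \tfrac12(2s)^{(j-h)/h},&h\le j\le K,\end{cases}\qquad a_j=\sqrt{r_{j-1}-r_j},\qquad \rho_j=\frac{a_j}{\sqrt{r_{j-1}}},$$
so that $r_0=1$, $r_K=s$ and $\sum_ja_j^2=1-s$. Let $A=\sum_ja_j$. Then
$$\rho_j^2\le\frac{\log(1/s)}h\le\frac{3\log k}{k},\qquad A\ge\frac{\sqrt h}2.\tag{3}$$
The first bound follows from $1-e^{-u}\le u$. The second holds because $a_j^2\ge\frac12(1-2^{-1/h})\ge1/(4h)$ for $j\le h$.

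Fix also $\theta\ge0$. For a hub $I$ and leaves $v=(v_1,\dots,v_K)$, one from each group, let $P_{I,v}$ be the law under which
$$x_{v_j}=g_j+\theta y\quad(j\le K),\qquad x_I=\sum_{j=1}^Ka_jg_j+\sqrt s\,z.\tag{4}$$
Here $y$, $z$, the $g_j$ and all other features are independent standard Gaussians. Let $P_0$ be the law under which $(x,y)\sim N(0,I_{d+1})$. We write $\bar P$ for the law of a sample obtained by drawing $(I,v)$ uniformly, once, and then sampling independently from $P_{I,v}$.

**Lemma 3.1** (the family is a sparse regression model). *Let $0<\tau\le1/5$ and $\theta=\sqrt{s\tau}/A$. Then $P_{I,v}\in\mathcal P(k,s/3,1)$, and*
$$\tau/2\le(w^*)^\top\Sigma w^*\le5\tau.$$

## 4. Large Rectangles Keep Their Mass

Set $c_0=10^{-7}$. In this section and the next, the data consist of $n=mb$ examples in $m$ consecutive blocks, where
$$b=\lfloor c_0k\rfloor,\qquad 1\le m\le k,\qquad \theta^2n\le c_0\log d.\tag{5}$$
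Each feature now gives a column in $\mathbb R^n$. We write $\gamma$ for standard Gaussian measure in any dimension. A *rectangle* in $\mathbb R^n$ is a set $R=R_1\times\dots\times R_m$ with each $R_l\subseteq\mathbb R^b$ measurable. For $g\in\mathbb R^n$, let
$$U_\rho(R\mid g)=\Pr_{z\sim\gamma}\big(\rho g+\sqrt{1-\rho^2}\,z\in R\big).$$
For $\mu\in\mathbb R^n$, let $\omega_\mu(\xi)=\exp(\mu^\top\xi-\|\mu\|^2/2)$ be the density of $N(\mu,I)$ with respect to $\gamma$.

The following lemma is the technical core of the paper.

**Lemma 4.1** (planting one leaf). *Let $0\le\rho\le\sqrt{3\log(k)/k}$ and $\|\mu\|^2\le\log(d)/100$. Let $\xi_1,\dots,\xi_N$ be independent standard Gaussian vectors in $\mathbb R^n$. Let $\Delta\in[0,1]$ be the smallest number such that*
$$\frac1N\sum_{i=1}^N\omega_\mu(\xi_i)\,U_\rho(R\mid\xi_i-\mu)\ \ge\ (1-\Delta)\,\gamma(R)$$
*for every rectangle $R$ with $\gamma(R)\ge e^{-2b}$. Then $\mathbb E\Delta\le k^{-5/4}$.*

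We now apply the lemma once for each group. Let $W$ consist of the response vector $Y\in\mathbb R^n$ and all columns $X_i$ other than the candidate hubs. Put $\mu=\theta Y$. For $0\le j\le K$, define a measure on $\mathbb R^n$, depending on $W$, by
$$Q_j(R)=\frac1{N^j}\sum_{v_1,\dots,v_j}\ \prod_{i\le j}\omega_\mu(X_{v_i})\ \Pr_{z\sim\gamma}\Big(\sum_{i\le j}a_i(X_{v_i}-\mu)+\sqrt{r_j}\,z\in R\Big).$$
Then $Q_0=\gamma$ and $\mathbb E_0Q_j(\mathbb R^n)=1$, where $\mathbb E_0$ denotes expectation under $P_0$. By (4), if the hub is fixed and $v$ is uniform, the joint law of $W$ and the hub's column is
$$P_0(dW)\,Q_K(dz).\tag{6}$$

**Proposition 4.2** (planting all leaves). *There is a function $\Delta(W)\ge0$ with $\mathbb E_0\Delta(W)\le1/20$ such that*
$$Q_K(R)\ge(1-\Delta(W))\,\gamma(R)$$
*for every rectangle $R$ with $\gamma(R)\ge e^{-b}$.*

*Proof.* If $\|Y\|^2>2n$, which has probability at most $2/n$, take $\Delta(W)=1$. Otherwise, (5) gives $\|\mu\|^2\le\log(d)/100$. Condition on $Y$, and let $\Delta_j$ be the quantity in Lemma 4.1 for the columns of group $j$ and $\rho=\rho_j$.

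Fix $v_1,\dots,v_{j-1}$. The set
$$R'=r_{j-1}^{-1/2}\Big(R-\sum_{i<j}a_i(X_{v_i}-\mu)\Big)$$
is again a rectangle. The probability appearing in $Q_{j-1}(R)$ is $\gamma(R')$, and the one appearing in $Q_j(R)$ is $U_{\rho_j}(R'\mid X_{v_j}-\mu)$. Moreover,
$$\frac1N\sum_{v_j}\omega_\mu(X_{v_j})\,U_{\rho_j}(R'\mid X_{v_j}-\mu)\ge(1-\Delta_j)\gamma(R')-e^{-2b}.$$
This follows from the definition of $\Delta_j$ if $\gamma(R')\ge e^{-2b}$. Otherwise the right side is negative.

Summing over $v_1,\dots,v_{j-1}$ with their weights gives
$$Q_j(R)\ge(1-\Delta_j)\,Q_{j-1}(R)-e^{-2b}Q_{j-1}(\mathbb R^n).$$
Iterating, and using $\gamma(R)\ge e^{-b}$, we may take
$$\Delta(W)=\sum_{j=1}^K\big(\Delta_j+e^{-b}Q_{j-1}(\mathbb R^n)\big).$$
Thus $\mathbb E_0\Delta(W)\le2/n+k^{-1/4}+ke^{-b}\le1/20$. ∎

## 5. The Information Cost of Finding the Hub

To use Proposition 4.2, we must turn a bound on information into a statement about rectangles. We do so by slicing a density along its level sets. Entropy bounds of this kind appear in work on channel simulation [14].

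**Lemma 5.1** (slicing a product density). *Let $\varphi(z)=\prod_{l\le m}\varphi_l(z_l)$, where each $\varphi_l$ is a probability density with respect to $\gamma$ on $\mathbb R^b$. Let $J=\int\varphi\log\varphi\,d\gamma$. Then*
$$\int\varphi\,dQ_K\ \ge\ 1-\Delta(W)-\frac{2(J+m)}b.$$

*Proof.* For $t\in(0,\infty)^m$, let $R_t=\prod_l\{\varphi_l>t_l\}$. Then $\varphi=\int\mathbf 1_{R_t}\,dt$ pointwise. Also $\gamma(R_t)=\prod_lS_l(t_l)$, where $S_l(u)=\gamma(\varphi_l>u)$ is a probability density on $(0,\infty)$.

Gibbs' inequality against the density $(1+u)^{-2}$ gives
$$-\int S_l\log S_l\,du\le2\int S_l(u)\log(1+u)\,du\le2\int\varphi_l\log(1+\varphi_l)\,d\gamma\le2\Big(\int\varphi_l\log\varphi_l\,d\gamma+1\Big).$$
The last step uses $u\log(1+1/u)\le1$.

Now draw $t$ with density $\gamma(R_t)$. The nonnegative variable $-\log\gamma(R_t)$ has mean at most $2(J+m)$. By Markov's inequality, $\gamma(R_t)<e^{-b}$ with probability at most $2(J+m)/b$. Apply Proposition 4.2 to the remaining rectangles in $\int\varphi\,dQ_K=\int Q_K(R_t)\,dt$. ∎

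Call a statistic $\Pi$ of the $n$ examples *rectangular* if each event $\{\Pi=\pi\}$ is a product of $m$ measurable sets, one for the data in each block. The transcript of any deterministic blackboard protocol among $m$ machines, each holding one block, is rectangular.

**Theorem 5.2** (communication needed to detect the hub). *Suppose that (5) holds, and that $\Pi$ is rectangular and takes at most $2^\Lambda$ values. Then the laws of $\Pi$ under $P_0$ and $\bar P$ are within total variation distance*
$$\frac1{20}+\frac2b\Big(\frac\Lambda D+m\Big).$$

*Proof.* Let $Z_1,\dots,Z_D$ be the columns of the candidate hubs, and put $V_I=(W,Z_1,\dots,Z_{I-1})$. Under $P_0$, the chain rule for mutual information gives
$$\sum_{I=1}^D\mathsf I(\Pi;Z_I\mid V_I)=\mathsf I(\Pi;Z_1,\dots,Z_D\mid W)\le\Lambda.\tag{7}$$

Fix $I$. Let $\kappa(\pi\mid V_I,z)$ be the probability that $\Pi=\pi$ when $V_I$ is given, $Z_I=z$, and $Z_{I+1},\dots,Z_D$ are independent standard Gaussians. This is defined for every $z$. Because $\Pi$ is rectangular and the integrated variables are independent across blocks, $\kappa$ is a product of functions of the blocks $z_1,\dots,z_m$.

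Let $\bar\kappa(\pi\mid V_I)=\int\kappa\,d\gamma$. When $\bar\kappa>0$, the function $\varphi=\kappa/\bar\kappa$ is a product density. Under $P_0$, it is the conditional density of $Z_I$ given $(\Pi,V_I)$, while $Z_I$ is independent of $V_I$. Hence its relative entropy $J(\pi,V_I)$ satisfies
$$\mathbb E_0J(\Pi,V_I)=\mathsf I(\Pi;Z_I\mid V_I).$$

When $I$ is the hub, the other candidate hubs are still independent standard Gaussians. For any set $E$ of values, (6) and Lemma 5.1 therefore give
$$\begin{aligned}\bar P(\Pi\in E\mid I)&=\mathbb E_0\sum_{\pi\in E}\int\kappa(\pi\mid V_I,z)\,Q_K(dz)\\ &\ge\mathbb E_0\sum_{\pi\in E:\ \bar\kappa>0}\bar\kappa(\pi\mid V_I)\Big(1-\Delta(W)-\frac{2(J(\pi,V_I)+m)}b\Big)\\ &\ge P_0(\Pi\in E)-\frac1{20}-\frac2b\big(\mathsf I(\Pi;Z_I\mid V_I)+m\big).\end{aligned}$$
Average over $I$, use (7), and take the supremum over $E$. ∎

## 6. From Detection to Prediction

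It remains to observe that a streaming algorithm produces a rectangular statistic, and that a good predictor yields a good test.

*Proof of Theorem 2.1.* We choose $c$ small in terms of $c_0$ and $k_0$. Condition (1) gives $k\le T\le ck^2$, so $k\ge1/c\ge k_0$. We may assume that $\alpha\ge1/k$. Indeed, raising a smaller $\alpha$ to $1/k$ shrinks the class, tightens the claimed $L_1$ bound, and leaves the minimum in (2) equal to $1$.

*The family.* Put $c_1=c_0/200$ and
$$s=3\alpha,\qquad \tau=c_1\min\Big\{1,\frac{k\log d}{\alpha T}\Big\},\qquad\theta=\frac{\sqrt{s\tau}}A.$$
Let $\mathcal F=\{P_{I,v}\}$. By Lemma 3.1, $\mathcal F\subset\mathcal P(k,\alpha,1)$, and
$$\|w^*\|_1^2\le\frac k\alpha\,(w^*)^\top\Sigma w^*\le\frac{5k\tau}\alpha\le\frac{k^2\log d}{\alpha^2T}.$$

*The test.* Use $m=\lceil T/b\rceil+1\le3T/b$ blocks. Run the algorithm on the first $T$ examples. On the last block, which it has not seen, compute
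$$S=\frac1b\sum_ty_t\operatorname{sign}\hat f(x_t),\qquad\operatorname{sign}(0)=1.$$
Reject $P_0$ if $S>\sqrt\tau/5$.

Given $\hat f$, the variance of $S$ is at most $1/b$. Under $P_0$ its mean is $0$. Under $P_{I,v}$, write $f^*(x)=(w^*)^\top x$ and note that $f^*\operatorname{sign}\hat f\ge|f^*|-2|\hat f-f^*|$. If $\operatorname{Risk}(\hat f)\le\tau/200$, the mean of $S$ is therefore at least
$$\sqrt{2/\pi}\,\sqrt{\tau/2}-2\sqrt{\tau/200}\ge\tfrac25\sqrt\tau.$$
In either case, Chebyshev's inequality bounds the conditional probability of a wrong decision by $25/(b\tau)$. Since $T\le ck^2$ and $k\ge 1/c$, we have $\tau\ge c_1/(ck)$. Also $b\ge c_0k/2$. So this probability is at most $1/20$ for small $c$, and
$$P_0(\text{reject})\le\tfrac1{20},\qquad\bar P(\text{reject})\ge\tfrac{19}{20}\,\bar P\big(\operatorname{Risk}(\hat f)\le\tau/200\big).\tag{8}$$

*The transcript.* Fix the seed. Let $\Pi$ list the state at the end of each training block in each pass, together with the decision. A given value occurs exactly when each training block carries the listed incoming states to the listed outgoing states, and the last block produces the listed decision. So $\Pi$ is rectangular, with $\Lambda\le pmB$.

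We have $n\le3T$ and $m\le3ck^2/b\le k$. By (3), $\theta^2\le36\alpha\tau/k$, so $\theta^2n\le108c_1\log d$. Hence (5) holds. Since $D\ge d/3$,
$$\frac2b\Big(\frac\Lambda D+m\Big)\le\frac{24ck^2}{b^2}\le\frac{96c}{c_0^2}\le\frac1{20}.$$
By Theorem 5.2, the two rejection probabilities differ by at most $1/10$. This remains true after averaging over the seed. Now (8) gives
$$\bar P\big(\operatorname{Risk}(\hat f)\le\tau/200\big)\le3/19<1/5.$$
Taking $c\le c_1/200$ proves (2). ∎

*Proof of Corollary 2.5.* Take $\theta=0$ and $s=1/2$ in (4), and ignore $y$. Let $a\in\mathbb R^d$ have entries $a_j$ at the positions $v_j$ and zeros elsewhere. Then $\Sigma=I+e_Ia^\top+ae_I^\top$ with $\|a\|^2=1/2$, which has the required form. The transcript argument above, with the algorithm's own decision, shows that the rejection probabilities under $P_0$ and $\bar P$ differ by at most $1/10$. ∎

## 7. Streaming Sparse Regression without Eigenvalue Conditions

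We turn to Theorem 2.2. A sample of $n_0=\Theta(k\log d)$ feature vectors determines $u^\top\Sigma u$ up to a small relative error for all $2k$-sparse $u$, whatever the conditioning. We store such a sample as a proxy for the Hessian and use the rest of the stream only for gradients. Surrogate losses of this form are familiar from distributed estimation [10, 26]. Here we minimize them by exhaustive search.

> **Algorithm 1.** Streaming best subset selection.
>
> 1. Store the first $n_0=\lceil C_1k\log d\rceil$ feature vectors. Let $\hat\Sigma$ denote their second moment matrix, which is never formed. Set $w=0$.
> 2. For epochs $i=1,2,\dots$, as long as at most $T/2$ examples are used in total:
>    - *Gradient step.* Let $g$ be the average of $x_t(y_t-w^\top x_t)$ over $2^in_0$ new examples.
>    - *Selection step.* Replace $w$ by a minimizer, over $\|u\|_0\le k$, of
>      $$\hat\Psi(u)=\tfrac12(u-w)^\top\hat\Sigma(u-w)-g^\top(u-w).$$
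> 3. Return the predictor $x\mapsto w^\top x$.

For part (b), we do not keep whole feature vectors. Split the coordinates into at most $kn_0$ nonempty cells of size at most $\lceil d/(kn_0)\rceil$. In each selection step, go through all choices of $k$ cells, allowing repetition. For each choice, read $n_0$ new feature vectors and store only their coordinates in those cells and in $\operatorname{supp}(w)$. Use them to minimize $\hat\Psi$ over $k$-sparse vectors supported in the chosen cells. Keep the candidate with the smallest value seen so far.

Appendix A.3 shows that, in both versions, the excess risk after epoch $i$ is at most $2^{-i}\sigma^2$ with high probability.

## 8. Discussion

We have shown that the eigenvalue factor in guarantees for streaming sparse regression reflects a real statistical cost. With nearly linear memory it persists until at least about $k^2$ examples have been read, whatever the running time. At the batch sample size, removing it requires nearly as much memory as keeping the data, or else nearly $k$ passes.

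Several questions remain. First, how long does the dependence on $\alpha$ last with nearly linear memory? Our results place the answer between about $k^2$ and $(k\log d)^{O(k)}$ examples. An argument based only on the length of the transcript cannot go much beyond $k^2$, because a transcript of $\tilde O(kd)$ bits can contain a sufficient batch sample. Progress will have to use the fact that a streaming algorithm overwrites its old states.

Second, we have not tried to optimize the condition $d\ge k^8$, and we do not know whether $d\gg k^2$ is enough. Finally, it would be interesting to extend Corollary 2.5 to the single-spike model, where no observed feature plays the role of the hub.

## Appendix A. Proofs

### A.1. Proofs for Section 3

*Proof of Lemma 3.1.* The features other than the hub and the leaves are independent standard Gaussians, so we may ignore them. A linear form with coefficient $u_0$ on the hub and coefficients $u\in\mathbb R^K$ on the leaves has variance
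$$\|u+u_0a\|^2+su_0^2+\theta^2\Big(\sum_ju_j\Big)^2,\tag{9}$$
where $a=(a_1,\dots,a_K)$. Since $\|u\|^2+u_0^2\le2\|u+u_0a\|^2+3u_0^2$, the quantity (9) is at least $(s/3)(\|u\|^2+u_0^2)$.

By (3), $K\theta^2\le8s\tau\le4\tau\le1$. The first two terms of (9) sum to at most $2(\|u\|^2+u_0^2)$, and the third is at most $\|u\|^2$. Thus $(s/3)I\preceq\Sigma\preceq3I$.

Now replace the hub by
$$\tilde x=s^{-1/2}\Big(\sum_ja_jx_{v_j}-x_I\Big)=\sqrt\tau\,y-z.$$
This is an invertible linear change of the $K+1\le k$ relevant features. Given $y$, the variables $x_{v_1},\dots,x_{v_K},\tilde x$ are independent, with unit variances and means $\theta y,\dots,\theta y,\sqrt\tau\,y$. Hence $\mathbb E[y\mid x]$ is linear in these features, and $\operatorname{Var}(y\mid x)=1/(1+\chi)$ with $\chi=K\theta^2+\tau\in[\tau,5\tau]$. Therefore
$$(w^*)^\top\Sigma w^*=\frac{\chi}{1+\chi}\in[\tau/2,\,5\tau].\qquad∎$$

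### A.2. Proofs for Section 4

We use three standard results.

- **Hypercontractivity** [15]. If $q>1$ and $q'=1+\rho^2(q-1)$, then $\|U_\rho(R\mid\cdot)\|_{L^q(\gamma)}\le\gamma(R)^{1/q'}$ for every measurable $R$, in any dimension.
- **Symmetrization** [13]. Let the $\xi_i$ be i.i.d., and let the $\epsilon_i$ be independent standard Gaussians. For any class of integrable functions $\psi$,
$$\mathbb E\sup_\psi\Big(\mathbb E\psi(\xi_1)-\frac1N\sum_i\psi(\xi_i)\Big)\le\frac{\sqrt{2\pi}}N\,\mathbb E\sup_\psi\sum_i\epsilon_i\psi(\xi_i).$$
- **Sudakov–Fernique** [25]. If two centered Gaussian processes satisfy $\mathbb E(\Gamma_u-\Gamma_{u'})^2\le\mathbb E(\Gamma'_u-\Gamma'_{u'})^2$ for all $u,u'$, then $\mathbb E\sup\Gamma\le\mathbb E\sup\Gamma'$.

All suprema below can be restricted to countable dense subfamilies, so they are measurable.

*Proof of Lemma 4.1.* Put $\lambda=\rho^2b$, $q=101$ and $L=k^{1/20}$. We have $\rho^2\le1/2$ and $\lambda\le3c_0\log k$. By the choice of $c_0$,
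$$e^{33q^2\lambda}\le k,\qquad L^{1-q}=k^{-5}.\tag{10}$$

*Step 1: factorization.* For $g,z\in\mathbb R^b$, let
$$M(g,z)=(1-\rho^2)^{-b/2}\exp\Big(\frac{2\rho\,g^\top z-\rho^2\|g\|^2-\rho^2\|z\|^2}{2(1-\rho^2)}\Big).$$
This is the density of $N(\rho g,(1-\rho^2)I)$ at $z$ with respect to $\gamma$. It is symmetric in $g$ and $z$, so it integrates to one in either argument.

Fix a rectangle $R$ with $\gamma(R)\ge e^{-2b}$, and let $\nu_l=\gamma(\cdot\mid R_l)$. For $g=(g_1,\dots,g_m)\in\mathbb R^n$,
$$\frac{U_\rho(R\mid g)}{\gamma(R)}=\prod_lH_l(g_l),\qquad H_l(g_l)=\int M(g_l,z)\,\nu_l(dz).$$
In Steps 2 and 3, expectations are over $g\sim\gamma$. The factors $H_l$ are then independent and have mean one.

*Step 2: truncating each factor.* Let $\mathcal Z=\{z\in\mathbb R^b:\|z\|^2\le16b\}$, and define
$$G_l(g_l)=\int_{\mathcal Z}\min\{M(g_l,z),L\}\,\nu_l(dz)\le H_l(g_l).$$
Since $\int e^{\|z\|^2/4}d\gamma=2^{b/2}$ and $\gamma(R_l)\ge e^{-2b}$, we have
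$$\nu_l(\mathcal Z^c)\le e^{2b}\,2^{b/2}e^{-4b}\le e^{-b}.$$
For $z\in\mathcal Z$, the bound $M(g_l,z)\le e^\lambda\exp\big(\rho g_l^\top z/(1-\rho^2)\big)$ gives
$$\mathbb EM(g_l,z)^q\le\exp\big(q\lambda+2q^2\rho^2\|z\|^2\big)\le e^{33q^2\lambda}.$$
By (10), $\mathbb E(M-L)_+\le L^{1-q}\,\mathbb EM^q\le k^{-4}$. Hence $\mathbb EG_l\ge1-2k^{-4}$. Since $m\le k$,
$$\mathbb E\prod_lG_l\ge1-2k^{-3}.\tag{11}$$

*Step 3: truncating the product.* For $u\in[0,\infty)^m$, let
$$F(u)=\inf_{u'\in[0,\infty)^m}\Big\{\prod_lu'_l+L\|u-u'\|_1\Big\}.$$
Then $0\le F(u)\le\prod_lu_l$, and $F$ is $L$-Lipschitz in the $L_1$ norm.

Moreover, $F(u)=\prod_lu_l$ whenever $\prod_{l'\ne l}u_{l'}\le L$ for every $l$. To see this, take any $u'$ and let $u''$ be the coordinatewise minimum of $u$ and $u'$. Telescoping gives
$$\prod_lu_l-\prod_lu'_l\le\prod_lu_l-\prod_lu''_l\le\sum_l(u_l-u''_l)\prod_{l'\ne l}u_{l'}\le L\|u-u'\|_1.$$

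Write $H_{-l}=\prod_{l'\ne l}H_{l'}$. The rectangle $\prod_{l'\ne l}R_{l'}$ has measure at least $e^{-2b}$, so hypercontractivity gives
$$\mathbb EH_{-l}^q\le\exp\big(2bq(1-1/q')\big)\le e^{2q^2\lambda}\le k.$$
By independence and (10), $\mathbb E\big[H_lH_{-l}\mathbf 1\{H_{-l}>L\}\big]\le k^{-4}$. Summing over $l$ and using (11), we obtain
$$\mathbb EF(G_1,\dots,G_m)\ge1-3k^{-3}.\tag{12}$$

*Step 4: reduction to one block.* Let $\mathcal G$ be the class of functions $\int\min\{M(\cdot,z),L\}\,\nu(dz)$ on $\mathbb R^b$, where $\nu$ ranges over the sub-probability measures on $\mathcal Z$. For $G=(G_1,\dots,G_m)\in\mathcal G^m$, put
$$\psi_G(\xi)=\omega_\mu(\xi)\,F\big(G_1(g_1),\dots,G_m(g_m)\big),\qquad g=\xi-\mu.$$
Weighting $\xi\sim\gamma$ by $\omega_\mu$ makes $g$ standard Gaussian. For the tuple $G$ built from $R$, (12) therefore gives $\mathbb E\psi_G\ge1-3k^{-3}$. Also $\psi_G(\xi)\le\omega_\mu(\xi)\,U_\rho(R\mid\xi-\mu)/\gamma(R)$. Consequently,
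$$\Delta\le3k^{-3}+\sup_{G\in\mathcal G^m}\Big(\mathbb E\psi_G-\frac1N\sum_i\psi_G(\xi_i)\Big),$$
where the supremum is nonnegative because $0\in\mathcal G$.

Write $\omega_i=\omega_\mu(\xi_i)$, and let $g_{il}$ be block $l$ of $\xi_i-\mu$. The function $F$ is $L\sqrt m$-Lipschitz in the Euclidean norm. After symmetrization, we may therefore apply Sudakov–Fernique conditionally on the $\xi_i$, with the comparison process $L\sqrt m\sum_{i,l}\epsilon_{il}\,\omega_iG_l(g_{il})$. This yields
$$\mathbb E\Delta\le3k^{-3}+\frac{\sqrt{2\pi}\,L\sqrt m}N\sum_{l=1}^m\mathbb E\sup_{G\in\mathcal G}\sum_i\epsilon_i\omega_iG(g_{il}).\tag{13}$$

*Step 5: the complexity of one block.* Fix $l$, and let
$$\Gamma_z=\sum_i\epsilon_i\omega_i\min\{M(g_{il},z),L\},\qquad z\in\mathcal Z.$$
The supremum in (13) is at most $\sup_z(\Gamma_z-\Gamma_0)+|\Gamma_0|$.

The map $u\mapsto\min\{e^u,L\}$ is $L$-Lipschitz. Sudakov–Fernique thus lets us compare $\Gamma_z-\Gamma_0$ with
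$$L\sum_i\epsilon_i\omega_i\,\frac{2\rho\,g_{il}^\top z-\rho^2\|z\|^2}{2(1-\rho^2)}.$$
The supremum of this process over $\mathcal Z$ is at most
$$L\Big(8\rho\sqrt b\,\Big\|\sum_i\epsilon_i\omega_ig_{il}\Big\|+16\lambda\Big|\sum_i\epsilon_i\omega_i\Big|\Big).$$
Since $\omega_\mu^2=e^{\|\mu\|^2}\omega_{2\mu}$, we have
$$\mathbb E\omega_i^2=e^{\|\mu\|^2},\qquad\mathbb E\,\omega_i^2\|g_{il}\|^2\le e^{\|\mu\|^2}\big(b+\|\mu\|^2\big)\le b\,e^{2\|\mu\|^2}.$$
Also $\mathbb E\Gamma_0^2\le L^2N\,\mathbb E\omega_i^2$. By Cauchy–Schwarz, each expectation in (13) is at most
$$L\sqrt N\,e^{\|\mu\|^2}(1+8\rho b+16\lambda)\le L\sqrt N\,d^{1/100}\sqrt{k\log k}.$$

Finally, substitute $L=k^{1/20}$, $m\le k$, $N\ge d/(2k)$ and $d\ge k^8$ into (13):
$$\mathbb E\Delta\le3k^{-3}+4k^{2.6}\sqrt{\log k}\;d^{-0.49}\le3k^{-3}+4k^{-1.32}\sqrt{\log k}\le k^{-5/4}$$
for $k\ge k_0$. ∎

### A.3. Proofs for Section 7

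*Proof of Theorem 2.2.* Take $\sigma=1$ and write $\|u\|_\Sigma^2=u^\top\Sigma u$. We first work with exact arithmetic. In epoch $i$, let $e=w-w^*$ be the error before the update and $e'$ the error after it. Let $\zeta=g+\Sigma e$ be the centered gradient estimate.

*Concentration.* Fix a set of at most $2k$ coordinates. If $C_1$ is a large enough constant, each of the following holds for all $u$ supported on that set, except with probability $d^{-10k}$:
$$\big|u^\top\hat\Sigma u-\|u\|_\Sigma^2\big|\le\frac{\|u\|_\Sigma^2}{200},\qquad(\zeta^\top u)^2\le\frac{2^{-i}\big(1+\|e\|_\Sigma^2\big)}{200}\,\|u\|_\Sigma^2.\tag{14}$$
After whitening, the first is the standard bound for a Gaussian sample covariance in dimension at most $2k$ [25].

For the second, condition on $w$. When $\|u\|_\Sigma=1$, the variable $(u^\top x)(y-w^\top x)$ is a product of centered Gaussians with variances $1$ and at most $1+\|e\|_\Sigma^2$. Apply Bernstein's inequality [25] over a $1/2$-net with at most $5^{2k}$ points. Except with probability $d^{-10k}$, this bounds the supremum of $(\zeta^\top u)^2$ by an absolute constant times $(1+\|e\|_\Sigma^2)\,k\log(d)/(2^in_0)$.

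There are at most $d^{2k}$ coordinate sets to consider, $d$ epochs, and $d^k$ choices of cells. A union bound makes (14) hold throughout, except with probability $2d^{-6}$. Below we use (14) only with $100$ in place of $200$.

*Contraction.* Let $\Psi$ denote $\hat\Psi$ with $\Sigma$ in place of $\hat\Sigma$. Then
$$\Psi(u)=\tfrac12\|u-w^*\|_\Sigma^2-\tfrac12\|e\|_\Sigma^2-\zeta^\top(u-w).$$
In both versions of the algorithm, the estimated value of the selected vector is at most an estimated value of $w^*$. By the first part of (14),
$$\tfrac12\|e'\|_\Sigma^2\le\zeta^\top e'+\tfrac1{200}\big(\|e'-e\|_\Sigma^2+\|e\|_\Sigma^2\big).$$
By the second part,
$$\zeta^\top e'\le\tfrac18\|e'\|_\Sigma^2+\tfrac1{50}\,2^{-i}\big(1+\|e\|_\Sigma^2\big).$$
Combining these with $\|e'-e\|_\Sigma^2\le2\|e'\|_\Sigma^2+2\|e\|_\Sigma^2$ gives
$$\|e'\|_\Sigma^2\le0.11\,\|e\|_\Sigma^2+0.06\cdot2^{-i}.\tag{15}$$
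Initially $\|e\|_\Sigma^2\le1$. If $\|e\|_\Sigma^2\le2^{1-i}$, then (15) gives $\|e'\|_\Sigma^2\le0.28\cdot2^{-i}$. By induction, the excess risk after epoch $i$ is at most $2^{-i}$.

The last epoch has $2^i\ge T/(8n_0)$, which proves the risk bound. If no epoch is run, then $T=O(k\log d)$ and the zero predictor already satisfies the bound.

*Resources.* Version (a) stores $O(n_0d)$ numbers. Version (b) stores $O(d+kn_0)$ numbers and reads at most $n_0(kn_0)^k\log_2T$ additional examples. This is at most $T/2$ when $T\ge(Ck\log d)^{Ck}$.

*Precision.* Round every stored number to a multiple of $\iota$. Except with probability $1/(2d)$, all data entries are at most $10dT$ in absolute value. Rounding then changes $\hat\Sigma$ in operator norm, $g$ and the iterates in Euclidean norm, and the running minimum in version (b), by at most $(dT)^{O(1)}\iota$.

Because $\alpha I\preceq\Sigma\preceq3I$, a choice $\iota=(\alpha/(dT))^{O(1)}$ preserves (14) with $100$ in place of $200$. It also adds at most $1/(2T)\le2^{-i}/2$ to the right side of (15), which the induction absorbs. On these events all stored numbers have size $(dT/\alpha)^{O(1)}$, and we stop the algorithm if one overflows. Each number therefore takes $O(\log(dT/\alpha))$ bits. The total failure probability is at most $1/d$. ∎
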